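\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{The Existence of Universal Derivations in Codifferential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ox}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}[1]{#1\mbox{-}\mathrm{Mod}}
\newcommand{\Der}{\mathrm{Der}_T}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\zin}{\triangleright}

\begin{document}
\maketitle

\begin{abstract}
Blute, Lucyshyn-Wright and O'Neill showed that every $T$-algebra in a codifferential category has a universal $T$-derivation, provided that reflexive coequalizers exist and are preserved by the tensor product. We replace this sufficient condition by a necessary and sufficient one.

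In any codifferential category with finite coproducts, the infinitesimal extension functors $W(A,-)$ all have left adjoints if and only if the module category of every $T$-algebra has coequalizers. If there are negatives, idempotents split and the interchange rule holds, then this is also equivalent to the existence of a universal $T$-derivation on every $T$-algebra, and to the existence of an ordinary K\"ahler module for every $T$-algebra. Each of these three assumptions is needed for the statement about universal $T$-derivations.

We also construct a complete and cocomplete abelian codifferential category in which some algebra has no universal derivation. Thus the preservation hypothesis cannot simply be deleted. The same example shows that a codifferential category need not be a K\"ahler category.
\end{abstract}

\section{Introduction}

The module of K\"ahler differentials of a commutative algebra is defined by a universal property and constructed by generators and relations. Over a ring, the construction is always available. In a general monoidal category, imposing relations requires colimits, and one would like to know which colimits are really needed.

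{\it Differential categories} \cite{BCS} axiomatize the differentiation found in models of differential linear logic. Their duals, the {\it codifferential categories}, carry a monad $T$ whose algebras behave like algebras of differentiable functions. Blute, Cockett, Porter and Seely \cite{BCPS} introduced {\it K\"ahler categories}, in which each free $T$-algebra has a universal derivation, and proved that a codifferential category is K\"ahler under an additional hypothesis.

Blute, Lucyshyn-Wright and O'Neill \cite{BLO} then introduced {\it $T$-derivations}, which obey a chain rule for all the operations of $T$. Following Beck \cite{B}, they described these as maps into a $T$-algebra $W(A,M)$, the infinitesimal extension of a $T$-algebra $A$ by a module $M$. Their main theorem \cite[Theorem 4.23]{BLO}, which builds on \cite{O}, gives every $T$-algebra a universal $T$-derivation when the category has reflexive coequalizers that are preserved by $\ox$ in each variable.\footnote{We use the numbering of the May 2015 arXiv version of \cite{BLO}. This is Theorem 5.23 of the journal version.} The preservation hypothesis is restrictive. For a differential category with finite biproducts it says that tensoring preserves equalizers, which already fails for abelian groups.

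The present paper determines what the hypothesis should be. We first observe that it is enough for the categories $\Mod{A}$ to have coequalizers, however they are computed. This step is elementary, and it already covers the dual of every locally presentable, monoidal closed differential category. We also give a sufficient condition that does not mention the tensor product.

Our main result, Theorem \ref{main}, is the converse. In every codifferential category with finite coproducts, the functors $W(A,-)$ all have left adjoints {\it exactly when} the categories $\Mod{A}$ all have coequalizers. A universal $T$-derivation on $A$ is only the value of such an adjoint at the identity of $A$. Nevertheless, these values alone force all the coequalizers to exist, provided that there are negatives, idempotents split, and the interchange rule holds. (The last is now usually part of the definition of a codifferential category \cite{BCLS}.) The proof encodes a module map in an iterated infinitesimal extension, and recovers its cokernel as a retract of the module of differentials. Under the same assumptions it follows that all $T$-algebras have universal $T$-derivations if and only if they all have ordinary K\"ahler modules, although the two modules are in general different.

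One might hope to dispense with the three assumptions, or to ask for coequalizers only in the base category. The last section shows that neither is possible. It also gives a negative answer to the question, raised by \cite{BCPS} and stated in \cite[\S 2.3]{BLO}, whether every codifferential category is K\"ahler.

The closest later work is that of Cockett, Lemay and Lucyshyn-Wright \cite{CLL}, who make $A\mapsto W(A,A)$ the tangent functor of a tangent category and obtain a left adjoint to it from coequalizers of $T$-algebras. Theorem \ref{tangent} extracts universal $T$-derivations from that adjoint. Lemay and Sava \cite{LS} characterize $T$-derivations as the algebras of a monad, and refer to \cite{BLO} for the existence of universal ones. Mertes \cite{Me} and Vaqui\'e \cite{V} obtain differentials for Beck modules in locally presentable categories. All of these existence results give sufficient conditions, and we know of no earlier converse.

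\section{Derivations and codifferential structure}

This section fixes notation and collects what we use from \cite{BLO}.

\subsection{Categorical structure}

We write $f;g$ for $f$ followed by $g$. The tensor unit is $k$, the symmetry is $c$, and associativity and unit isomorphisms are suppressed. A symmetric monoidal category is {\it additive} if it is enriched in commutative monoids and $\ox$ is additive in each variable. It {\it has negatives} if the hom-monoids are groups. All our additive categories are assumed to have finite coproducts. These are biproducts, with projections $\pi_i$ and injections $\iota_i$.

An {\it algebra} is a commutative monoid $(A,m,e)$, and $\bullet$ denotes a module action. For an algebra map $B\to A$ and an $A$-module $M$, we write $M_B$ for the restriction of scalars. We often describe morphisms by multilinear formulas in variables. Such a formula abbreviates a morphism built from composites, tensors, symmetries and sums, with tuples recording biproduct components and constants standing for morphisms out of $k$. For instance, a {\it derivation} is a morphism $\del\colon A\to M$ such that $\del(ab)=a\del(b)+b\del(a)$ and $\del(1)=0$. A {\it K\"ahler module} for $A$ is the codomain of a universal derivation.

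\begin{defn}
An {\it algebra modality} is a monad $(T,\mu,\eta)$ with a natural algebra structure on the objects $TC$ for which $\mu$ is an algebra map. A {\it codifferential category} is an additive symmetric monoidal category $\cC$ with an algebra modality and a natural {\it deriving transform} $d_C\colon TC\to TC\ox C$. Each $d_C$ is required to be a derivation into the free $TC$-module on $C$, and to satisfy
\[\eta;d_C=e\ox 1,\qquad \mu;d_C=d_{TC};(\mu\ox d_C);(m\ox 1).\]
The {\it interchange rule} is the further equation
\[d_C;(d_C\ox 1);(1\ox c)=d_C;(d_C\ox 1).\]
We call $\cC$ a {\it K\"ahler category} if every algebra $TC$ has a K\"ahler module.
\end{defn}

The interchange rule is not assumed in \cite{BLO}, and we assume it only where stated.

\subsection{$T$-derivations as algebra maps}

Let $\cC$ be a codifferential category and $\cC^T$ its category of $T$-algebras. A $T$-algebra $(A,\nu)$ is an algebra with multiplication $(\eta\ox\eta);m;\nu$ and unit $e;\nu$, and $T$-algebra maps are algebra maps \cite[Theorem 2.12]{BLO}.

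\begin{defn}
A {\it $T$-derivation} from $(A,\nu)$ to an $A$-module $M$ is a morphism $\del\colon A\to M$ with
\begin{equation}\label{chain}
\nu;\del=d_A;(\nu\ox\del);\bullet.
\end{equation}
We write $\Der(A,M)$ for the set of these. A {\it universal $T$-derivation} is a universal element of the functor $\Der(A,-)$ on $\Mod{A}$.
\end{defn}

By \eqref{chain}, $T$-derivations are closed under finite sums, under composition with module maps, and under precomposition with $T$-algebra maps. The next statement combines \cite[4.1, 4.4, 4.11, 4.19, 4.21]{BLO}.

\begin{thm}[Blute, Lucyshyn-Wright, O'Neill]\label{W}
Let $(A,\nu)$ be a $T$-algebra and $M$ an $A$-module.
\begin{enumerate}
\item The object $A\oplus M$ is a $T$-algebra $W(A,M)$, whose structure map $\beta$ has components
\[\beta_1=T\pi_1;\nu,\qquad \beta_2=d_{A\oplus M};(\beta_1\ox\pi_2);\bullet.\]
Its multiplication is $(a,x)(a',x')=(aa',ax'+a'x)$.
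\item If $g\colon A\to A'$ is a $T$-algebra map, $M'$ is an $A'$-module and $h\colon M\to M'_A$ is $A$-linear, then $g\oplus h\colon W(A,M)\to W(A',M')$ is a $T$-algebra map.
\item The $T$-algebra maps $B\to W(A,M)$ are the pairs $\langle p,\del\rangle$ in which $p\colon B\to A$ is a $T$-algebra map and $\del\colon B\to M_B$ is a $T$-derivation.
\end{enumerate}
\end{thm}

In particular, $\pi_1\colon W(A,M)\to A$ and $\iota_1\colon A\to W(A,M)$ are $T$-algebra maps, and every $T$-derivation is a derivation. Moreover, the functor
\[W(A,-)\colon\Mod{A}\to\cC^T/A\]
has a left adjoint if and only if $M\mapsto\Der(B,M_B)$ is representable for every $T$-algebra map $B\to A$.

\subsection{Coequalizers and retracts}

The category $\Mod{A}$ has finite biproducts, and an $A$-linear idempotent that splits in $\cC$ also splits in $\Mod{A}$. A pair $f,g\colon M\to N$ has the same coequalizer as the reflexive pair $[f,1],[g,1]\colon M\oplus N\to N$. So having reflexive coequalizers is the same as having all coequalizers, both for $\cC$ and for $\Mod{A}$.

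We will repeatedly use the following standard description of a retract of a representable functor.

\begin{lem}\label{retract}
Let $\Phi$ be a set-valued functor on a category, and write $\phi;w$ for $\Phi(w)(\phi)$. Let $q\in\Phi(P)$. Suppose that each $\phi\in\Phi(X)$ is assigned a morphism $\phi^\sharp\colon P\to X$, such that
\[q;\phi^\sharp=\phi\qquad\mbox{and}\qquad(\phi;w)^\sharp=\phi^\sharp;w\quad\mbox{for all }w\colon X\to X'.\]
Then $\theta=q^\sharp$ is idempotent. If $\theta$ splits, then $\Phi$ is representable.
\end{lem}

\begin{proof}
We have $\theta;\phi^\sharp=(q;\phi^\sharp)^\sharp=\phi^\sharp$, and in particular $\theta;\theta=\theta$. Suppose $\theta=r;i$ with $i;r=1$. Then $(q;r);(i;\phi^\sharp)=\phi$. If also $(q;r);w=\phi$, then $\phi^\sharp=\theta;r;w=r;w$, so $w=i;\phi^\sharp$. Hence $q;r$ is a universal element.
\end{proof}

\section{Universal $T$-derivations from coequalizers}

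In this section and the next, $\cC$ is a codifferential category.

\subsection{Coequalizers of modules}

The construction of \cite{BLO} forms a coequalizer in $\cC$ and uses the preservation hypothesis to make it a module. We work in $\Mod{A}$ from the start, with a presentation like the familiar one for algebras over an operad \cite[\S 12.3]{LV}.

\begin{prop}\label{present}
Let $p\colon(B,\nu)\to A$ be a $T$-algebra map. Let $u,v\colon A\ox TB\to A\ox B$ be the $A$-linear extensions of
\[e\ox\nu\colon TB\to A\ox B\qquad\mbox{and}\qquad d_B;((\nu;p)\ox 1)\colon TB\to A\ox B.\]
The functor $M\mapsto\Der(B,M_B)$ on $\Mod{A}$ is representable if and only if $u$ and $v$ have a coequalizer in $\Mod{A}$, and in that case the coequalizer represents it.
\end{prop}

\begin{proof}
Morphisms $\del\colon B\to M$ correspond naturally to $A$-linear maps $\bar\del=(1\ox\del);\bullet\colon A\ox B\to M$. The maps $u;\bar\del$ and $v;\bar\del$ are the $A$-linear extensions of $\nu;\del$ and $d_B;((\nu;p)\ox\del);\bullet$. These are the two sides of \eqref{chain} for $\del\colon B\to M_B$.
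\end{proof}

\begin{cor}\label{suff}
Let $A$ be a $T$-algebra. If $\Mod{A}$ has coequalizers, then $W(A,-)$ has a left adjoint and $A$ has a universal $T$-derivation. This is so in each of the following cases:
\begin{enumerate}
\item $\cC$ has reflexive coequalizers and $A\ox-$ preserves them;
\item $\cC$ is locally presentable and $A\ox-$ is accessible;
\item $\cC^{op}$ is locally presentable and monoidal closed.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{present}. In case 1, the forgetful functor $\Mod{A}\to\cC$ creates reflexive coequalizers. For cases 2 and 3, recall that the algebras of an accessible monad, and the coalgebras of an accessible comonad, on a locally presentable category form a locally presentable category \cite[2.47, 2.72, 2.76]{AR}. So $\Mod{A}$ or its opposite is locally presentable, and hence complete and cocomplete.
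\end{proof}

Case 1 contains \cite[Theorem 4.23]{BLO}. For an instance of case 3, let $\cC$ be the opposite of the category of abelian groups, with $T$ given by cofree cocommutative coalgebras \cite{Ba}; see Example \ref{sym}. The hypothesis of \cite{BLO} fails here, because tensoring with $\Z/2$ does not preserve the kernel of $2\colon\Z\to\Z$.

\subsection{Coequalizers of $T$-algebras}

\begin{thm}\label{tangent}
Suppose that idempotents split in $\cC$. If the endofunctor $J\colon B\mapsto W(B,B)$ of $\cC^T$ has a left adjoint, then every $T$-algebra has a universal $T$-derivation. The left adjoint exists whenever $\cC^T$ has reflexive coequalizers.
\end{thm}

\begin{proof}
Let $\langle j,q\rangle\colon A\to W(P,P)$ be the unit of the adjunction at $A$, so that $q\in\Der(A,P_A)$. Given $\del\in\Der(A,M)$, put $B=W(A,M)$. By Theorem \ref{W}, $\langle\iota_1,\del;\iota_2\rangle\colon A\to W(B,B)$ is a $T$-algebra map. Hence there is a unique $T$-algebra map $h_\del\colon P\to W(A,M)$ with
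\[j;h_\del=\iota_1,\qquad q;h_\del=\del;\iota_2.\]
The first equation makes $\del^\sharp=h_\del;\pi_2$ an $A$-linear map $P_A\to M$, and the second gives $q;\del^\sharp=\del$. For $A$-linear $w\colon M\to M'$, uniqueness gives $h_{\del;w}=h_\del;(1\oplus w)$, so $(\del;w)^\sharp=\del^\sharp;w$. By Lemma \ref{retract}, $\Der(A,-)$ is representable.

The last assertion is the usual lifting of adjoints, as in \cite{CLL}. We have
\[\cC^T(TC,JB)\cong\cC(C,B\oplus B)\cong\cC^T(T(C\oplus C),B),\]
naturally in $B$. Since $A$ is a reflexive coequalizer of free $T$-algebras, $\cC^T(A,J-)$ is a coreflexive equalizer of representable functors. It is therefore represented by a reflexive coequalizer in $\cC^T$.
\end{proof}

For example, universal $T$-derivations exist whenever $\cC$ is locally presentable and $T$ is accessible, whatever the tensor product.

\section{Coequalizers from universal $T$-derivations}

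We now reverse the construction. Note that $W(A,A)=A\oplus A\sigma$ with $\sigma^2=0$, so a $W(A,A)$-module is an $A$-module with an $A$-linear endomorphism $\sigma$ of square zero. Likewise, a module over $W(A,A\oplus A)$ is an $A$-module with $A$-linear endomorphisms $\sigma_1,\sigma_2$ such that all four products $\sigma_i\sigma_j$ vanish.

\subsection{Left adjoints to $W(A,-)$}

\begin{lem}\label{split}
Let $R$ be a $T$-algebra and let $L$ and $X$ be $R$-modules. Regard $X$ as a $W(R,L)$-module along $\pi_1$. Then $\del\mapsto(\iota_1;\del,\ \iota_2;\del)$ is an isomorphism of commutative monoids, natural in $X$,
\[\Der(W(R,L),X)\cong\Der(R,X)\times\Hom_R(L,X).\]
\end{lem}

\begin{proof}
The morphism $\iota_1;\del$ is a $T$-derivation because $\iota_1$ is a $T$-algebra map. The morphism $\iota_2;\del$ is $R$-linear by the Leibniz rule, because $L$ acts on $X$ by zero. Conversely, the formula for $\beta_2$ says that $\pi_2\colon W(R,L)\to L$ is a $T$-derivation. Hence $(\del',h)\mapsto(\pi_1;\del')+(\pi_2;h)$ takes values in $T$-derivations, and it is the required inverse.
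\end{proof}

Call an idempotent $\theta$ on a module {\it complemented} if there is a module endomorphism $\theta'$ with $\theta+\theta'=1$ and $\theta;\theta'=\theta';\theta=0$.

\begin{lem}\label{extend}
Suppose that $W(A,-)$ has a left adjoint for every $T$-algebra $A$.
\begin{enumerate}
\item Every complemented idempotent on a module over a $T$-algebra splits.
\item For every $T$-algebra map $\rho\colon R\to R'$ and every $R$-module $L$, the functor $X\mapsto\Hom_R(L,X_R)$ on $\Mod{R'}$ is representable.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $I=T0$ be the initial $T$-algebra. Let $\theta$ be an idempotent on $N$ with complement $\theta'$. It suffices to split $\theta$ in $\cC$, so we may restrict scalars and regard $N$ as an $I$-module. The product $T$-algebra $R=I\times I$ acts on $N$ by $(a,a')n=a\theta(n)+a'\theta'(n)$. Let $R$ act on any other $I$-module $X$ through its first projection.

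We claim that every $T$-derivation $\del\colon R\to X$ is zero. It vanishes on the diagonal copy of $I$, since there is only one $T$-algebra map $I\to W(I,X)$. Put $y=(1,0)$ and $y'=(0,1)$. Since $y'$ acts on $X$ by zero, $\del(y')=\del(y'y')=0$. Then $\del(y)=\del(y)+\del(y')=\del(1)=0$. The claim follows by applying the Leibniz rule to $(a,a')=(a,a)y+(a',a')y'$.

Lemma \ref{split} now gives
\[\Der(W(R,N),X)\cong\Hom_R(N,X)=\{h\in\Hom_I(N,X)\mid\theta;h=h\}.\]
By hypothesis this functor of $X$ is representable. So $1$ and $\theta$ have a coequalizer $r$ in $\Mod{I}$. Writing $\theta=r;i$, we have $r;i;r=r$, and therefore $i;r=1$.

2. Apply the hypothesis to $\pi_1;\rho\colon W(R,L)\to R'$. By Lemma \ref{split}, the functor $X\mapsto\Der(R,X_R)\times\Hom_R(L,X_R)$ is representable. The projections onto its two factors induce complementary idempotents on the representing module. Splitting the second gives the result.
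\end{proof}

\begin{prop}\label{relconv}
If $W(A,-)$ has a left adjoint for every $T$-algebra $A$, then $\Mod{A}$ has coequalizers for every $T$-algebra $A$.
\end{prop}

\begin{proof}
Let $f,g\colon M\to N$ be $A$-linear. We must represent the functor
\[\Phi(X)=\{\phi\in\Hom_A(N,X)\mid f;\phi=g;\phi\}.\]
Put $R=W(A,A\oplus A)$ and $R'=W(A,A)$, and let $\rho\colon R\to R'$ be the $T$-algebra map induced by the codiagonal. Thus $\rho(\sigma_1)=\rho(\sigma_2)=\sigma$. Make $L=M\oplus N$ an $R$-module by
\[\sigma_1(m,n)=(0,f(m)),\qquad\sigma_2(m,n)=(0,g(m)).\]
For an $R'$-module $Y$, an $R$-linear map $L\to Y_R$ is a pair of $A$-linear maps $\alpha\colon M\to Y$ and $\psi\colon N\to Y$ with
\begin{equation}\label{pairs}
f;\psi=\alpha;\sigma=g;\psi,\qquad\psi;\sigma=0.
\end{equation}
By Lemma \ref{extend} there is a universal such pair $(\alpha_0,q)$, with codomain $P$ say. Regarding $P$ as an $A$-module, we have $q\in\Phi(P)$.

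Given $\phi\in\Phi(X)$, let $E_\phi$ be the $R'$-module $M\oplus X$ with $\sigma(m,x)=(0,\phi(f(m)))$. The pair $(\iota_1,\ \phi;\iota_2)$ satisfies \eqref{pairs}. So there is a unique $R'$-linear $h_\phi\colon P\to E_\phi$ with
\[\alpha_0;h_\phi=\iota_1,\qquad q;h_\phi=\phi;\iota_2.\]
Put $\phi^\sharp=h_\phi;\pi_2$. Then $q;\phi^\sharp=\phi$. For $A$-linear $w\colon X\to X'$, the map $1\oplus w\colon E_\phi\to E_{\phi;w}$ is $R'$-linear, so uniqueness gives $(\phi;w)^\sharp=\phi^\sharp;w$. By Lemmas \ref{retract} and \ref{extend}, it remains to show that the $A$-linear idempotent $\theta=q^\sharp$ is complemented.

Put $\theta'=h_q;\pi_1;\alpha_0$. The equations defining $h_q$ give
\[q;\theta=q,\qquad q;\theta'=0,\qquad\alpha_0;\theta=0,\qquad\alpha_0;\theta'=\alpha_0.\]
The third equation yields $\theta';\theta=0$. If $w$ is $A$-linear and $q;w=0$, then $\theta;w=(q;0)^\sharp=\theta;0=0$. Taking $w=\theta'$ and $w=\sigma$, we get $\theta;\theta'=0$ and $\theta;\sigma=0$. It follows that $[\alpha_0,\theta]\colon E_q\to P$ commutes with $\sigma$, since both composites send $(m,x)$ to $q(f(m))$. Therefore $h_q;[\alpha_0,\theta]=\theta'+\theta$ is $R'$-linear. It fixes the universal pair $(\alpha_0,q)$, so it is the identity.
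\end{proof}

\subsection{Universal derivations}

A universal derivation on $W(R,L)$ takes values in a module on which $L$ need not act by zero. To make use of it we need a supply of derivations into such modules. They come from alternating forms on $L$.

\begin{lem}\label{alt}
Suppose that $\cC$ has negatives. Let $R$ be a $T$-algebra, let $L$ and $X$ be $R$-modules, and let $\lambda\colon L\ox L\to X$ be $R$-linear in each variable. Put $\omega=\lambda-(c;\lambda)$ and $B=W(R,L)$. Then $E=L\oplus X$ is a $B$-module under
\[(r,l)\cdot(l',x)=(rl',\ rx+\omega(l,l')),\]
and $\del\colon B\to E$, $\del(r,l)=(l,0)$, is a derivation. If the interchange rule holds, then $\del$ is a $T$-derivation.
\end{lem}

\begin{proof}
The unit acts as the identity. Both $((r,l)(r',l'))\cdot(l'',x)$ and $(r,l)\cdot((r',l')\cdot(l'',x))$ are equal to
\[(rr'l'',\ rr'x+r\omega(l',l'')+r'\omega(l,l'')),\]
so $E$ is a module. We have $\del(1)=0$ and
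\[(r,l)\cdot(l',0)+(r',l')\cdot(l,0)=(rl'+r'l,\ \omega(l,l')+\omega(l',l))=(rl'+r'l,\ 0),\]
so $\del$ is a derivation.

It remains to compare $\beta;\del=\langle\beta_2,0\rangle$ with $d_B;(\beta\ox\del);\bullet_E$. The first component of the latter is $d_B;(\beta_1\ox\pi_2);\bullet_L=\beta_2$. Its second component is
\begin{align*}
d_B;(\beta_2\ox\pi_2);\omega
&=d_B;(d_B\ox1);(\beta_1\ox\pi_2\ox\pi_2);(\bullet_L\ox1);\omega\\
&=d_B;(d_B\ox1);(\beta_1\ox\pi_2\ox\pi_2);(1\ox\omega);\bullet_X\\
&=d_B;(d_B\ox1);(1-(1\ox c));(\beta_1\ox\pi_2\ox\pi_2);(1\ox\lambda);\bullet_X,
\end{align*}
which is zero by the interchange rule.
\end{proof}

Let $A$ be a $T$-algebra and let $f\colon M\to N$ be $A$-linear. Put $R=W(A,A)$, and make $L=M\oplus N\oplus A$ an $R$-module by $\sigma(m,n,a)=(0,f(m),0)$. We define the $T$-algebra
\[B_f=W(R,L).\]

\begin{prop}\label{absconv}
Suppose that $\cC$ has negatives and that idempotents split. Then $f$ has a cokernel in $\Mod{A}$ in each of the following cases:
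\begin{enumerate}
\item $B_f$ has a universal derivation;
\item $B_f$ has a universal $T$-derivation and the interchange rule holds.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\colon B_f\to\Omega$ be the given universal map, which in both cases is a derivation. Regard $B_f$-modules as $A$-modules along the inclusions $A\to R\to B_f$. Identify $M$ and $N$ with summands of $B_f$, and let $\tau\colon k\to B_f$ be the constant $(0,0,1)$ of $L$. For a variable $m$ of type $M$, the multiplication of $B_f$ satisfies
\[\sigma\tau=0,\qquad m\sigma=f(m),\qquad m\tau=0.\]
Define an $A$-linear map $q\colon N\to\Omega$ by $q(n)=n\,D(\tau)$. Then
\[0=m\,D(\sigma\tau)=(m\sigma)D(\tau)+(m\tau)D(\sigma)=q(f(m)).\]
So $q\in\Phi(\Omega)$, where $\Phi(X)=\{\phi\in\Hom_A(N,X)\mid f;\phi=0\}$.

Given $\phi\in\Phi(X)$, let $\sigma$ act on $X$ by zero, and define $\lambda\colon L\ox L\to X$ by
\[\lambda\big((m,n,a),(m',n',a')\big)=a'\phi(n).\]
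This is $A$-linear in each variable. It vanishes when $\sigma$ is applied to the first variable, because $f;\phi=0$. It vanishes when $\sigma$ is applied to the second, because $\sigma$ has zero third component. Hence $\lambda$ is $R$-linear in each variable.

Lemma \ref{alt} provides a $B_f$-module $E_\phi=L\oplus X$ and a derivation $\del_\phi\colon B_f\to E_\phi$, which is a $T$-derivation in case 2. Let $h_\phi\colon\Omega\to E_\phi$ be the unique $B_f$-linear map with $D;h_\phi=\del_\phi$. The map $\phi^\sharp=h_\phi;\pi_2\colon\Omega\to X$ is $A$-linear. Since
\[h_\phi(q(n))=n\cdot\del_\phi(\tau)=(0,\ \lambda(n,\tau)-\lambda(\tau,n))=(0,\phi(n)),\]
we have $q;\phi^\sharp=\phi$.

For $A$-linear $w\colon X\to X'$, the map $1\oplus w\colon E_\phi\to E_{\phi;w}$ is $B_f$-linear and carries $\del_\phi$ to $\del_{\phi;w}$. By uniqueness, $(\phi;w)^\sharp=\phi^\sharp;w$. Lemma \ref{retract} shows that $\Phi$ is representable, which says that $f$ has a cokernel.
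\end{proof}

We can now assemble the main result.

\begin{thm}\label{main}
Let $\cC$ be a codifferential category with finite coproducts. Consider the following conditions, each required of every $T$-algebra $A$.
\begin{enumerate}
\item[(i)] $\Mod{A}$ has coequalizers.
\item[(ii)] $W(A,-)\colon\Mod{A}\to\cC^T/A$ has a left adjoint.
\item[(iii)] $A$ has a K\"ahler module.
\item[(iv)] $A$ has a universal $T$-derivation.
\end{enumerate}
Then (i) and (ii) are equivalent, and they imply (iii) and (iv). If $\cC$ has negatives and idempotents split, then (i), (ii) and (iii) are equivalent. If the interchange rule holds as well, then all four conditions are equivalent.
\end{thm}

\begin{proof}
Condition (i) implies (ii) and (iv) by Corollary \ref{suff}, and (ii) implies (i) by Proposition \ref{relconv}. Given (i), a K\"ahler module is obtained by coequalizing the $A$-linear extensions of the two morphisms $(A\ox A)\oplus k\to A\ox A$ given by
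\[(a\ox b\mapsto1\ox ab,\quad 1\mapsto 1\ox1)\qquad\mbox{and}\qquad(a\ox b\mapsto a\ox b+b\ox a,\quad 1\mapsto0).\]
The remaining implications follow from Proposition \ref{absconv}, since a cokernel of $f-g$ is a coequalizer of $f$ and $g$.
\end{proof}

\begin{cor}
Suppose that $\cC$ has negatives, idempotents split, and the interchange rule holds.
\begin{enumerate}
\item If $\cC^T$ has reflexive coequalizers, then $\cC$ is a K\"ahler category.
\item If $T0\cong k$ as algebras and every $T$-algebra has a universal $T$-derivation, then $\cC$ has coequalizers.
\end{enumerate}
\end{cor}

\begin{proof}
For 1, combine Theorems \ref{tangent} and \ref{main}. For 2, apply condition (i) to $A=T0$.
\end{proof}

\section{The hypotheses cannot be removed}

\subsection{Constructing codifferential structures}

In each example, $T$ is the free-object monad for algebras equipped with further operations subject to equations. Such a monad is an algebra modality, and by Beck's monadicity theorem its $T$-algebras are the structures in question. The deriving transforms come from the next lemma, which abstracts the proof of \cite[Theorem 3.4]{BLO}.

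\begin{lem}\label{adm}
Let $T$ be an algebra modality on an additive symmetric monoidal category. Suppose that certain derivations on $T$-algebras are designated {\em admissible}, in such a way that:
\begin{enumerate}
\item[(a)] admissible derivations are closed under composition with module maps and precomposition with $T$-algebra maps;
\item[(b)] every morphism from $C$ to a $TC$-module extends along $\eta$ to a unique admissible derivation.
\end{enumerate}
Then the admissible extensions $d_C$ of $e\ox1\colon C\to TC\ox C$ form a deriving transform. A morphism $\del$ from $(A,\nu)$ to an $A$-module is a $T$-derivation if and only if $\nu;\del$ is admissible.
\end{lem}

\begin{proof}
For $f\colon C\to C'$, both $Tf;d_{C'}$ and $d_C;(Tf\ox f)$ are admissible extensions of $e\ox f$. So $d$ is natural. The right side of \eqref{chain} is the admissible extension of $\del$, and the left side also extends $\del$. Hence \eqref{chain} holds exactly when $\nu;\del$ is admissible. In particular it holds for $\del=d_C$, where it is the required equation for $\mu;d_C$. The other axioms hold by construction.
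\end{proof}

\begin{exa}\label{sym}
Suppose that free algebras $SC$ exist, and call all derivations admissible. Derivations $SC\to M$ correspond to algebra sections of $SC\oplus M\to SC$, and hence to morphisms $C\to M$. So $S$ has a deriving transform, and the $S$-derivations are exactly the derivations; compare \cite{BLO,L1}.

The interchange rule holds. Indeed, let $\Lambda=k\oplus C$ be the infinitesimal extension of $k$ by $C$, so that $j=\langle1,d_C\rangle\colon SC\to SC\ox\Lambda$ is an algebra map. The algebra map $j;(j\ox1)$ sends a generator $x$ to $x\ox1\ox1+1\ox x\ox1+1\ox1\ox x$. It is therefore unchanged by exchanging the two copies of $\Lambda$, and its component in $SC\ox C\ox C$ is $d_C;(d_C\ox1)$.

Now fix an algebra $B$. The free algebra under $B$ on $C$ is $TC=B\ox SC$. Call a derivation admissible if it vanishes on $B$. The same argument, using sections under $B$, verifies (b). The deriving transform is $1_B\ox d_C$, so the interchange rule again holds.
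\end{exa}

\subsection{The three assumptions}

\begin{thm}\label{sharp}
The implication from (iv) to (i) in Theorem \ref{main} fails if any one of the following assumptions is omitted, the other two being kept: splitting of idempotents, existence of negatives, and the interchange rule.
\end{thm}

\begin{proof}
In each example $T0=k$. It therefore suffices to verify (iv) and to exhibit a pair in $\cC$ with no coequalizer.

\medskip\noindent{\it Without splitting of idempotents.} Let $\cV$ be the category of $\mathbb N$-graded rational vector spaces, with the symmetry that involves no signs, and let $T=S$. Let $\cC$ be the full subcategory of those $X$ whose positive part $X_{>0}$ is zero or infinite-dimensional. It contains $0$ and $\Q$ and is closed under $\oplus$, $\ox$ and $S$. So it is a codifferential category with negatives and interchange.

Let $A$ be an algebra in $\cC$, and let $\Omega$ be its K\"ahler module in $\cV$, a quotient of $A\ox A$. If $A_{>0}=0$, then $\Omega_{>0}=0$. Otherwise, consider the derivation $A\to A$ that multiplies degree $n$ by $n$. It induces a map $\Omega\to A$ whose image contains $A_{>0}$, so $\Omega_{>0}$ is infinite-dimensional. In both cases $\Omega$ lies in $\cC$, and (iv) holds.

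An idempotent of rank one on an infinite-dimensional space in degree one does not split in $\cC$. Hence it has no coequalizer with the identity.

\medskip\noindent{\it Without negatives.} A semilattice is a commutative monoid satisfying $x+x=x$. Let $\widehat\cC$ be the category of semilattices equipped with two endomorphisms $s$ and $t$. Give it the tensor product of semilattices, with $s$ and $t$ acting diagonally. The unit is $\mathbb B=\{0,1\}$ with $s=t=1$. This category is cocomplete, and $\ox$ preserves colimits in each variable.

A {\it split algebra} is an algebra with a decomposition $A=A_0\oplus A_+$ into a subalgebra and an ideal. We write $a=a_0+a_+$ accordingly. The free split algebra on $X$ is
\[TX=SX\ox SX,\qquad(TX)_0=SX\ox k,\qquad(TX)_+=SX\ox S^{>0}X,\qquad\eta(x)=x\ox1+1\ox x.\]
(Modalities of this shape appear, in dual form, in \cite{GL}.) Call a derivation admissible if it vanishes on $A_0$. As in Example \ref{sym} with $B=SX$, Lemma \ref{adm} applies and the interchange rule holds. Since $\nu$ is a surjective homomorphism of split algebras, the $T$-derivations are exactly the admissible derivations.

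Let $\cC\subseteq\widehat\cC$ be the full subcategory of objects satisfying
\begin{equation}\label{st}
s(x)=0\quad\Longrightarrow\quad t^n(x)=0\mbox{ for some }n.
\end{equation}
In a semilattice, a sum is zero only if all its terms are. Equivalently, the map to $\mathbb B$ that sends every nonzero element to $1$ is a semilattice homomorphism. It follows that a pure tensor in $X\ox Y$, or a monomial in $SX$, is zero only if one of its factors is zero. Hence $\cC$ is closed under $\ox$ and $S$, and so under $T$. It also contains $\mathbb B$ and is closed under finite biproducts and retracts. Thus $\cC$ is a codifferential category with split idempotents and interchange.

Let $A$ be a $T$-algebra in $\cC$, and let $D\colon A\to\Omega$ be its universal $T$-derivation in $\widehat\cC$. By Proposition \ref{present}, each element of $\Omega$ is a finite sum of terms $aD(b)=aD(b_+)$. Since addition is idempotent,
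\[(ab)_+=a_0b_++b_0a_++a_+b_+=ab_++ba_+.\]
So $a\mapsto a_+$ is a $T$-derivation $A\to A$. It induces a morphism $h\colon\Omega\to A$ with $h(aD(b))=ab_+$. If $ab_+=0$, then $0=D(ab_+)=aD(b_+)+b_+D(a)$, and hence $aD(b)=0$. Therefore $h(z)=0$ implies $z=0$. As $h$ commutes with $s$ and $t$, property \eqref{st} passes from $A$ to $\Omega$. This proves (iv).

The free object $Y$ of $\widehat\cC$ on one generator $y$ lies in $\cC$, because $s$ kills none of its nonzero elements. A coequalizer in $\cC$ of the endomorphisms $y\mapsto s(y)$ and $y\mapsto0$ would represent $X\mapsto\{x\in X\mid s(x)=0\}$. The universal element would be killed by some $t^n$, and hence so would every such $x$ in every $X$. Now take $X$ to be the semilattice of subsets of $\{0,\dots,n\}$, with $s=0$, $t\{i\}=\{i+1\}$ for $i<n$, and $t\{n\}=\emptyset$. It lies in $\cC$, and $t^n\{0\}\neq\emptyset$. So the coequalizer does not exist.

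\medskip\noindent{\it Without the interchange rule.} Let $K=\Q[\epsilon]/(\epsilon^2)$, and let $\cC$ be the category of free $K$-modules. It has negatives, and idempotents split because projective $K$-modules are free.

Consider structures $A=A_0\oplus A_+$ in which $A_0$ is a commutative $K$-algebra and $A_+$ is a {\it Zinbiel algebra} over $A_0$. This means that $A_+$ is an $A_0$-module with an $A_0$-bilinear operation satisfying
\[a\zin(b\zin b')=(a\zin b+b\zin a)\zin b'.\]
The product $ab=a\zin b+b\zin a$ on $A_+$ is associative and commutative \cite{Lo}, so $A$ is an algebra. The displayed identity says that $a\cdot b=a_0b+a_+\zin b$ makes $A_+$ an $A$-module, which we denote by $\widehat A$. The projection $\delta\colon A\to\widehat A$ is a derivation, since
\[(ab)_+=a_0b_++b_0a_++a_+\zin b_++b_+\zin a_+=a\cdot b_++b\cdot a_+.\]
This connection between Zinbiel algebras and derivations is studied in \cite{L2}.

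The free Zinbiel algebra on a free module $V$ is $\bigoplus_{n\geq1}V^{\ox n}$, in which $w\zin v=w\ox v$ for $v\in V$ \cite{Lo}. So the free structure of our kind on $V$ is given by
\[(TV)_0=SV,\qquad(TV)_+=SV\ox\bigoplus_{n\geq1}V^{\ox n},\qquad\eta(v)=(v,1\ox v),\]
and it lies in $\cC$. The map $TV\ox V\to\widehat{TV}$, $a\ox v\mapsto a\cdot\delta(\eta(v))$, appends $v$ to a word and is therefore an isomorphism of $TV$-modules.

Call a derivation admissible if it is $\delta$ followed by a module map. Condition (a) of Lemma \ref{adm} holds because $\delta$ is natural in $A$, and (b) holds by the isomorphism just found. A linear map $\del$ is admissible exactly when it vanishes on $A_0$ and $\del(a\cdot b)=a\del(b)$ for all $a\in A$ and $b\in A_+$. These equations descend along the surjection $\nu$, so the $T$-derivations are the admissible derivations. Since $\delta$ is surjective, it is a universal $T$-derivation. Thus (iv) holds.

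A cokernel of $\epsilon\colon K\to K$ in $\cC$ would be a free module $Q$ with $\Hom_K(Q,K)\cong\epsilon K$. This is impossible, since $\Hom_K(Q,K)$ is a product of copies of $K$.
\end{proof}

\subsection{A codifferential category that is not K\"ahler}

Finally, we show that colimits in $\cC$ alone do not suffice. The example is in the spirit of Ad\'amek's monad on a cocomplete category whose algebras lack coequalizers \cite{A}. Here the monad must be additive and must arise by tensoring with a commutative algebra.

\begin{thm}\label{notK}
There is a complete and cocomplete abelian category $\cC$, with an additive symmetric monoidal structure and with free algebras, in which some algebra $B$ has no K\"ahler module. Consequently:
\begin{enumerate}
\item $(\cC,S)$ is a codifferential category in which some $S$-algebra has no universal $S$-derivation;
\item $(\cC,B\ox S)$ is a codifferential category that is not a K\"ahler category.
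\end{enumerate}
Both satisfy the interchange rule.
\end{thm}

\begin{proof}
{\it A category with an endofunctor.} Consider the ordered class with elements $z_\beta$ and $x_\beta$ for every ordinal $\beta$, and one further element $\top$. The order is generated by
\[z_\alpha\leq z_\beta\leq x_\beta\leq\top\qquad(\alpha\leq\beta).\]
Call a functor $X$ from this class to rational vector spaces {\it $\gamma$-bounded} if the maps $X(z_\gamma)\to X(z_\beta)\to X(x_\beta)$ are identities for all $\beta\geq\gamma$. Such a functor, and a natural transformation between two of them, is specified by a set of data. Let $\cD$ be the category of functors that are $\gamma$-bounded for some $\gamma$. Every small diagram in $\cD$ has a common bound. Hence $\cD$ is locally small, abelian, complete and cocomplete, with pointwise limits and colimits.

Write $X[p]$ for the image of $X(p)$ in $X(\top)$. Define $FX$ to be the following diagram of subspaces of $X(\top)$ and inclusions:
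\[FX(\top)=X(\top),\qquad FX(z_\beta)=X[z_\beta],\qquad FX(x_\beta)=X[z_\beta]+\bigcap_{\alpha<\beta}X[x_\alpha].\]
The empty intersection is $X(\top)$. If $X$ is $\gamma$-bounded and $\beta>\gamma$, the intersection is contained in $X[x_\gamma]=X[z_\beta]$, so $FX$ is $(\gamma+1)$-bounded. A morphism $X\to X'$ induces $FX\to FX'$ by restricting its component at $\top$. The functor $F\colon\cD\to\cD$ is $\Q$-linear. It preserves direct sums, since the images, sums and intersections above are computed summand by summand.

\medskip\noindent{\it The monoidal category.} The category $\cV$ of $\mathbb N$-graded rational vector spaces is the free $\Q$-linear category with direct sums on the discrete monoidal category $\mathbb N$. So $n\mapsto F^n$ extends to a strong monoidal functor from $\cV$ to the $\Q$-linear, direct-sum-preserving endofunctors of $\cD$. That is, $\cV$ acts on $\cD$ by
\[U*X=\bigoplus_nU_n\ox_\Q F^nX.\]
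Let $\cC=\cV\times\cD$, with unit $(\Q,0)$ and
\[(U,X)\ox(U',X')=\big(U\ox U',\ (U*X')\oplus(U'*X)\big).\]
Under any bracketing, the second component of a product of objects $(U_i,X_i)$ is canonically $\bigoplus_i\big(\bigotimes_{j\neq i}U_j\big)*X_i$. This supplies the associativity and symmetry isomorphisms, whose coherence follows summand by summand from that of $\cV$ and of the action. Thus $\cC$ is additive symmetric monoidal, and it is abelian, complete and cocomplete.

An algebra in $\cC$ is a pair consisting of an algebra $U$ in $\cV$ and an object $X$ of $\cD$ with a unital, associative action $U*X\to X$. Hence free algebras exist, with $S(U,X)=(SU,SU*X)$.

\medskip\noindent{\it A missing coequalizer.} Let $A=(\Q[t],0)$, with $t$ of degree one. An action of $\Q[t]$ on $X$ is a map $\bigoplus_nF^nX\to X$ that is determined by its component $\xi\colon FX\to X$, and this component is arbitrary. So an $A$-module is a triple $(U,X,\xi)$, where $U$ is a graded $\Q[t]$-module.

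Let $G\in\cD$ have value $\Q$ at $\top$ and $0$ elsewhere. The free $A$-module on $(0,G)$ represents the functor $(U,X,\xi)\mapsto X(\top)$. The maps $\xi_\top\colon X(\top)\to X(\top)$ form a natural endomorphism of this functor, and so determine an endomorphism of the free module. If $\Mod{A}$ had coequalizers, then coequalizing it with the identity would represent
\[\Phi(U,X,\xi)=\{v\in X(\top)\mid\xi_\top(v)=v\}.\]

Suppose that $v\in\Phi(U,X,\xi)$ is a universal element. We show by induction that $v\in X[x_\beta]$ for every $\beta$. If this holds for all $\alpha<\beta$, then $v\in FX(x_\beta)$, and naturality of $\xi$ gives $v=\xi_\top(v)\in X[x_\beta]$. Choose $\gamma$ such that $X$ is $\gamma$-bounded. Then $v\in X[x_\gamma]=X[z_\gamma]$.

Let $Y\in\cD$ have value $0$ at each $z_\beta$ with $\beta\leq\gamma$, and value $\Q$ elsewhere, with inclusions as its maps. Then $FY=Y$, so $(0,Y,1_Y)$ is an $A$-module and $1\in\Phi(0,Y,1_Y)$. By universality, some morphism $X\to Y$ sends $v$ to $1$. But every such morphism sends $X[z_\gamma]$ into $Y[z_\gamma]=0$. This contradiction shows that $\Mod{A}$ lacks a coequalizer.

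\medskip\noindent{\it Conclusion.} By Example \ref{sym}, $(\cC,S)$ is a codifferential category with interchange. It has negatives and split idempotents, and condition (i) of Theorem \ref{main} fails. Hence some algebra $B$ has no K\"ahler module. Since $S$-derivations are just derivations, this proves 1. By Example \ref{sym} again, $T=B\ox S$ is a codifferential structure with interchange. Its free algebra $T0=B$ has no K\"ahler module, which proves 2.
\end{proof}

Theorem \ref{sharp} concerns universal $T$-derivations. We have not determined whether negatives are also needed for the implication from (iii) to (i), which concerns ordinary K\"ahler modules.

\end{document}
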